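# SUPERPOSITION OF WEYL SOLUTIONS: COUNTING AND PRESCRIBING CIRCULAR GEODESICS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circular geodesics are studied in the static vacuum field of $N$ collinear bodies, each a Chazy-Curzon particle or a Schwarzschild black hole, with arbitrary masses and separations. For every orbital speed, up to and including that of light, there are exactly $N$ such geodesics, counted with multiplicity. Conversely, any $N$ circles around the axis are the geodesics of a given speed for one and only one configuration of bodies of assigned types. The configurations in which all $N$ orbits coalesce are given by Legendre polynomials for particles and by Jacobi polynomials for black holes. The known critical separations of equal-mass binaries are the case $N=2$.

## 1. Introduction

In Weyl's canonical coordinates [1], a static and axially symmetric vacuum field has the line element

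$$ds^2=-e^{2\psi}dt^2+e^{2(\gamma-\psi)}(d\rho^2+dz^2)+\rho^2e^{-2\psi}d\phi^2 . \tag{1}$$

The potential $\psi(\rho,z)$ obeys

$$\psi_{,\rho\rho}+\frac1\rho\,\psi_{,\rho}+\psi_{,zz}=0 , \tag{2}$$

and $\gamma$ follows by quadrature. Any mass distribution $\mu$ on the axis thus generates a solution,

$$\psi=-\int\frac{d\mu(a)}{R_a},\qquad R_a=\sqrt{\rho^2+(z-a)^2}. \tag{3}$$

A point mass $m$ gives a Chazy-Curzon particle [2], and a rod of density $1/2$ and length $2m$ gives a Schwarzschild black hole. We consider $N$ disjoint sources of these two types. When all are rods this is the Israel-Khan solution [3]. The struts between the bodies affect only $\gamma$, which will not enter the conditions for circular motion.

Explicit results on circular geodesics in these fields mostly concern planes of reflection symmetry. Bini and Geralico [4] considered two particles of equal mass $m$ at separation $b$. They found two geodesics of speed $\nu$ on the middle plane when

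$$b<b_{\rm g}=\frac{8\sqrt3}{9}\Big(1+\frac1{\nu^2}\Big)m , \tag{4}$$

and they illustrated a symmetric three-particle system. Coelho and Herdeiro [5] showed that the two light rings (null circular geodesics) between equal black holes merge when the ratio of the mass to the half-gap is the golden number. Without reflection symmetry, Cunha, Herdeiro and Novo [6] showed that the light rings of $N$ collinear black holes have total topological charge $-N$. In vacuum, nondegenerate light rings are saddles [7, 8]. Taken together, these two facts give the number of light rings of a pure black hole system when none is degenerate.

Here we prove the following for every $N$, every sequence of types along the axis and every speed $0<\nu\le1$.

- **(A)** There are exactly $N$ circular geodesics of speed $\nu$, counted with multiplicity.
- **(B)** Their positions in Weyl coordinates are subject to no constraint, and they determine the masses and positions of the bodies uniquely and continuously.
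- **(C)** For bodies of a single type, the configuration in which all $N$ geodesics coincide has a closed form.

The main result is (B), for which we know of no earlier statement.

The principal tool is a bound on critical points by sign changes of the source, in the spirit of Alessandrini's bounds for planar elliptic equations [9]. Its proof uses the index count for collinear charges employed by Oliveira [10]; see also Duan [11]. Those authors prove that the $2N$ first derivatives of $1/R_a$ at $N$ distinct off-axis points form a Haar system in the variable $a$. This implies the uniqueness in (B) when all bodies are particles and the circles are distinct. Viewing point masses and rods as solutions of a moment problem goes back to Markov [12].

## 2. Circular orbits

A circular orbit is an integral curve of $K=\partial_t+\zeta\partial_\phi$, with $\zeta$ constant, through a point of the half-plane $\mathbb H=\{(\rho,z):\rho>0\}$. Static observers assign it the speed $\nu=e^{-2\psi}\rho\zeta$. We identify the two senses of rotation and take $0<\nu\le1$. Since $K$ is a Killing vector, on the orbit

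$$(\nabla_KK)_i=-\tfrac12\,\partial_i(K\cdot K)=e^{2\psi}(1+\nu^2)\,\partial_ih ,\qquad i=\rho,z,$$

and the other components vanish. Here

$$h=\psi-s\ln\rho,\qquad s=\frac{\nu^2}{1+\nu^2}\in\big(0,\tfrac12\big], \tag{5}$$

with $s$ held constant in the differentiation. The circular geodesics of speed $\nu$ are therefore the critical points of $h$:

$$\rho\,\psi_{,\rho}=s,\qquad \psi_{,z}=0 . \tag{6}$$

These are the conditions of Ref. [4]. What matters below is that $h$ is itself a solution of (2).

From now on $\nabla=(\partial_\rho,\partial_z)$. By an *axial distribution* we mean a signed measure $\sigma$ made of finitely many point masses and a step-function density. Its potential $u_\sigma$ is the solution of (2) defined, up to a constant, by

$$\nabla u_\sigma=\int\frac{(\rho,\;z-a)}{R_a^3}\,d\sigma(a). \tag{7}$$

As $\rho\to0$, the quantity $\rho\,\partial_\rho u_\sigma$ diverges at a point mass, and it tends to twice the density away from point masses and jumps. Hence $u_\sigma$ is constant only if $\sigma=0$. The unit density $\ell$ on the whole axis has potential $2\ln\rho$, so that

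$$h=u_\sigma,\qquad \sigma=\mu-\tfrac s2\,\ell . \tag{8}$$

**Multiplicity.** Let $u$ be a nonconstant solution of (2) in $\mathbb H$; it is real analytic. At a critical point $(\rho_0,z_0)$, let its first nonconstant Taylor term $P$ have degree $k+1$. We call $k\ge1$ the *multiplicity* of the point. The terms of degree $k-1$ in (2) give $P_{,\rho\rho}+P_{,zz}=0$. Consequently

$$F\equiv u_{,\rho}-iu_{,z}=c\,w^k+O(|w|^{k+1}),\qquad w=\rho-\rho_0+i(z-z_0),\quad c\ne0 . \tag{9}$$

Critical points are thus isolated saddles, and $F$ winds $k$ times around each. They will always be counted with multiplicity, and $\mathcal N(u)$ will denote their number in $\mathbb H$.

Let a closed disc in $\mathbb H$ have no critical point on its boundary. The number of critical points inside is then the winding number of $F$ along the boundary. Every compact subset of $\mathbb H$ lies inside such a disc. Since winding numbers are stable, we have the following *persistence property*: if $u_n$ are solutions with $\nabla u_n\to\nabla u$, then for large $n$ the functions $u_n$ and $u$ have equally many critical points in the disc. Here and below, convergence of functions is uniform on compact subsets of $\mathbb H$.

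**A bound by sign changes.** We say that $\sigma$ has at most $S$ sign changes if the axis can be split into at most $S+1$ consecutive intervals, possibly single points, on each of which $\sigma\ge0$ or $\sigma\le0$. Let $u$ be a nonconstant solution with $\nabla u=\lim\nabla u_{\sigma_n}$, where each $\sigma_n$ has at most $S$ sign changes. We shall show that

$$\mathcal N(u)\le S/2 . \tag{10}$$

In particular this holds for $u=u_\sigma$.

Suppose that $u$ has at least $p$ critical points. Truncate $\sigma_n$ to a long segment, cut its intervals of constant sign into short pieces, and concentrate the mass of each piece at one of its points. This approximates (7) as closely as we wish and creates no sign change. By persistence, some function

$$v=-\sum_{j=1}^{J}\frac{c_j}{R_{a_j}}+\epsilon z,\qquad a_1<\dots<a_J,\quad c_j\neq0,$$

has $\mathcal N(v)\ge p$ for all small $\epsilon$, while the sequence $c_1,\dots,c_J$ changes sign at most $S$ times.

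On each of the $J+1$ intervals of the axis, $v_{,z}(0,z)$ is a nonconstant rational function. Its zeros are therefore simple for all but finitely many $\epsilon$. Fix such a small $\epsilon$, with $\epsilon c_1>0$.

Now extend $v$ evenly to $\rho<0$. In the whole plane, the winding numbers of $F=v_{,\rho}-iv_{,z}$ are as follows.

- At infinity $F\to-i\epsilon$, so the winding number on a large circle is $0$.
- Near a point mass $F\simeq c_j\bar w/|w|^3$, which gives $-1$.
- At a critical point on the axis, $v_{,\rho z}=0$, and (2) gives $2v_{,\rho\rho}=-v_{,zz}\ne0$. The point is a nondegenerate saddle and gives $+1$.
- Critical points off the axis come in mirror pairs, and each gives its multiplicity.

The zeros of $F$ are isolated and stay away from the point masses and from infinity, so they are finite in number. If $A$ of them lie on the axis, then

$$2\,\mathcal N(v)+A=J .$$

The function $v_{,z}(0,z)$ diverges with the sign of $c_j$ just above $a_j$, and with the opposite sign just below. It therefore vanishes between any two neighbouring masses of the same sign, and there are at least $J-1-S$ such pairs. It also vanishes below $a_1$, because it tends to $\epsilon$ at $-\infty$ and $\epsilon c_1>0$. Thus $A\ge J-S$ and $2p\le S$, which proves (10).

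**Stability.** Timelike geodesics with specific energy $E$ and angular momentum $L$ satisfy $e^{2\gamma}(\dot\rho^2+\dot z^2)=E^2-e^{2W}$, where

$$W=\psi+\tfrac12\ln\big(1+L^2e^{2Y}\big),\qquad Y=\psi-\ln\rho .$$

On a circular geodesic $Le^Y=\nu/\sqrt{1-\nu^2}$, and the Hessian of $W$ at fixed $L$ is

$$W''=H+2\nu^2(1-\nu^2)\,\nabla Y\otimes\nabla Y,\qquad H=(1+\nu^2)\,h'' .$$

If the orbit is simple ($k=1$), then $H$ is traceless and $\det H<0$. Since $\nabla Y=\big((s-1)/\rho,\,0\big)\ne0$, the trace of $W''$ is positive.

A simple orbit moves analytically with $\nu$. Differentiating $\nabla\psi+\nu^2\nabla Y=0$ gives $d(\rho,z)/d\nu=-2\nu H^{-1}\nabla Y$. With $G=\nabla Y\cdot H^{-1}\nabla Y$ we then have

$$\frac{d\ln L}{d\nu}=\frac1{\nu(1-\nu^2)}+2\nu G,$$

$$\det W''=\big[1+2\nu^2(1-\nu^2)G\big]\det H=\nu(1-\nu^2)\,\frac{d\ln L}{d\nu}\,\det H .$$

So $W$ has a nondegenerate minimum if $dL/d\nu<0$ and a saddle if $dL/d\nu>0$. This one sign decides stability against radial and vertical perturbations together.

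## 3. Solutions representing $N$ collinear bodies

Let body $j$ have mass $m_j>0$ and centre $b_j$. It occupies the set $I_j=\{b_j\}$ if it is a particle, and $I_j=[b_j-m_j,\,b_j+m_j]$ if it is a black hole. The $I_j$ are disjoint and in increasing order, and $M=\sum m_j$.

### 3.1. The number of circular geodesics

Since $s/2<1/2$, the distribution (8) is positive on the $N$ bodies and negative elsewhere. It has $2N$ sign changes, so (10) gives $\mathcal N(h)\le N$. To obtain equality we show that $\mathcal N(h)$ does not depend on $s$, and then we evaluate it for small $s$.

Let $s\in[s_0,1/2]$ with $s_0>0$. Because $\rho\psi_{,\rho}\le M/\rho$, the solutions of (6) have $\rho\le M/s_0$. The condition $\psi_{,z}=0$ confines $z$ between the extreme points of the sources. It remains to exclude a sequence of solutions tending to a point $(0,z_*)$ of the axis.

The contributions of a particle at $b$ and of a rod $[\alpha,\beta]$ to the pair $(\rho\psi_{,\rho},\,\psi_{,z})$ are respectively

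$$\Big(\frac{m\rho^2}{R_b^3},\ \frac{m(z-b)}{R_b^3}\Big),\qquad \frac12\Big(\frac{z-\alpha}{R_\alpha}-\frac{z-\beta}{R_\beta},\ \frac1{R_\beta}-\frac1{R_\alpha}\Big).$$

Along the sequence, bodies not containing $z_*$ contribute $o(1)$ to the first entry and $O(1)$ to the second. Four cases arise.

- Case 1: $z_*$ belongs to no body. Then $\rho\psi_{,\rho}\to0$.
- Case 2: $z_*$ is interior to a rod. Then $\rho\psi_{,\rho}\to1$.
- Case 3: $z_*$ is an end of a rod. Then $\psi_{,z}$ diverges.
- Case 4: $z_*=b$ is a particle. Then $\psi_{,z}=0$ keeps $(z-b)/R_b^3$ bounded, so $\rho/R_b\to1$ and $\rho\psi_{,\rho}\to\infty$.

Each case contradicts (6). All solutions therefore lie inside one fixed disc of $\mathbb H$. The winding number on its boundary, and with it $\mathcal N(h)$, is independent of $s$.

Consider now small $s$. On each of the $N-1$ gaps between the bodies, $\psi_{,z}(0,z)$ decreases from $+\infty$ to $-\infty$, with

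$$\psi_{,zz}(0,z)=-2\int|z-a|^{-3}d\mu<0 .$$

Each gap thus contains exactly one equilibrium point. Near it $\psi$ is analytic in $q=\rho^2$ and $z$, and $\psi_{,q}>0$. The map $(q,z)\mapsto(2q\psi_{,q},\,\psi_{,z})$ sends this point to the origin, with Jacobian $2\psi_{,q}\psi_{,zz}\ne0$. For small $s>0$ the point $(s,0)$ has a nearby preimage, necessarily with $q>0$. This gives $N-1$ solutions of (6).

A further solution lies far away. Up to a constant,

$$\frac1s\,h\Big(\frac\rho s,\frac zs\Big)=-\int\frac{d\mu(a)}{\sqrt{\rho^2+(z-sa)^2}}-\ln\rho .$$

As $s\to0$ its gradient tends to that of $-M/R_0-\ln\rho$, which vanishes at $(M,0)$. By persistence, $h$ has a critical point with $\rho\simeq M/s$. We have proved:

> **(A)** For every $0<\nu\le1$ there are exactly $N$ circular geodesics of speed $\nu$, counted with multiplicity. As $\nu\to0$, one recedes to infinity and the others shrink to the $N-1$ equilibrium points on the axis.

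By persistence, the unordered $N$-tuple of orbits depends continuously on $\nu$, on the masses and on the positions. A continuous unordered $N$-tuple over an interval can be labelled continuously (Ref. [13], Theorem II.5.2). The timelike circular geodesics therefore form $N$ branches parametrized by the speed. Each branch ends at a light ring, and branches meet only at multiple orbits.

### 3.2. Superposition with prescribed circular geodesics

Fix $\nu$ and the type of each body. The space $\mathcal C$ of configurations is parametrized by $b_1$, the $N$ masses and the $N-1$ gaps, so it is homeomorphic to $\mathbb R^{2N}$.

Let $\mathcal D$ be the space of unordered $N$-tuples of points of $\mathbb H$, with repetitions allowed. The coefficients of the polynomial $\prod_k(X-\ln\rho_k-iz_k)$ identify $\mathcal D$ with $\mathbb C^N$. By Section 3.1, assigning to a configuration its geodesics of speed $\nu$ defines a continuous map

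$$\Phi:\mathcal C\to\mathcal D .$$

We show that $\Phi$ is a local homeomorphism and that it is proper.

**Local homeomorphism.** Enclose the bodies of a given configuration in disjoint open intervals. Let $\mu$ and $\mu'$ be two nearby configurations, so that the $j$-th body of each lies in the $j$-th interval. In each interval, $\mu-\mu'$ is the difference of two point masses or of two rods of equal density, and it changes sign at most once there. Hence $\mu-\mu'$ has at most $2N-1$ sign changes.

Suppose that $\Phi(\mu)=\Phi(\mu')$. At a common orbit of multiplicity $k$, both $\nabla h$ and $\nabla h'$ vanish to order $k$. Their difference $\nabla u_{\mu-\mu'}$ vanishes there at least to that order. If $\mu\ne\mu'$, then $u_{\mu-\mu'}$ is nonconstant and $\mathcal N(u_{\mu-\mu'})\ge N$, which contradicts (10). So $\Phi$ is locally injective, and by invariance of domain it is a local homeomorphism.

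**Properness.** Let $\mu_n$ be configurations whose geodesics of speed $\nu$ all lie in a compact set $Q\subset\mathbb H$, and let $h_n$ be the corresponding functions (5). We must find a subsequence that converges in $\mathcal C$. We pass to subsequences without changing notation.

Pick a critical point $p_n\in Q$ of $h_n$. There $\int\rho^2R_a^{-3}d\mu_n=s$, and hence

$$\int\frac{d\mu_n(a)}{(1+|a|)^3}\le C , \tag{11}$$

with $C$ independent of $n$. On compact subsets of $\mathbb H$, every derivative of $1/R_a$ of order two or more is bounded by a constant times $(1+|a|)^{-3}$. By (11), the corresponding derivatives of $h_n$ are locally bounded, uniformly in $n$. The first derivatives are also locally bounded, because $\nabla h_n(p_n)=0$.

By the Arzelà-Ascoli theorem we may assume that $h_n-h_n(p_n)$ converges, with all its derivatives, to a solution $h_\infty$ of (2). We may also assume that the end points of all the bodies converge in $[-\infty,+\infty]$.

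The function $h_\infty$ is not constant. To see this, take a real $z_0$ different from all limits of end points. For some $\delta>0$, the distribution $\mu_n$ then has a fixed constant density $\lambda\in\{0,1/2\}$ on $|a-z_0|<\delta$ for all large $n$. Therefore

$$\rho\,\partial_\rho h_n(\rho,z_0)=2\lambda-s+\rho^2\int_{|a-z_0|\ge\delta}\frac{d(\mu_n-\lambda\ell)}{R_a^3}=2\lambda-s+O(\rho^2).$$

By (11) the remainder is uniform in $n$. Since $2\lambda\ne s$, the limit $h_\infty$ is not constant.

Persistence, applied to a disc containing $Q$, now gives $\mathcal N(h_\infty)\ge N$. In view of (10), $\nabla h_\infty$ cannot be a limit of fields generated by distributions with fewer than $2N$ sign changes. This excludes every degeneration of the sequence.

- Case 1: the upper end $\beta_n$ of the last body tends to $+\infty$. Delete from $\mu_n-\frac s2\ell$ its part on $a>\beta_n$, which has constant density $-s/2$. By (7), the resulting change of the field tends to zero. What remains has $2N-1$ sign changes, which is impossible.
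- Case 2: the lower end of the first body tends to $-\infty$. This is excluded in the same way.
- Case 3: all bodies stay in a bounded segment. By (11) the masses are bounded, so we may assume that masses and centres converge. Then $\nabla h_\infty$ is generated by $\mu_\infty-\frac s2\ell$, where $\mu_\infty$ is the limiting distribution. If a limiting mass vanishes, or two limiting bodies touch, the support of $\mu_\infty$ has at most $N-1$ components. There are then at most $2N-2$ sign changes, which is again impossible.

The limit is thus a configuration in $\mathcal C$, and $\Phi$ is proper.

A proper local homeomorphism between connected manifolds is a covering map. Since $\mathcal D$ is simply connected, $\Phi$ is a homeomorphism. This is the main result:

> **(B)** Fix a speed $0<\nu\le1$ and a sequence of $N$ types. Choose any distinct points of $\mathbb H$, with positive integer multiplicities adding up to $N$. There is exactly one configuration of these types whose circular geodesics of speed $\nu$ are the chosen circles, with the chosen multiplicities. Its masses and positions depend continuously on the circles.

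Three consequences follow.

First, the number of *distinct* geodesics of a given speed takes every value from $1$ to $N$. In particular, any number of black holes can share a single light ring.

Second, the configurations with $N$ distinct orbits form an open, dense and connected set, since this is true of $N$-tuples of distinct points in $\mathcal D$. Closed paths in this set realize every permutation of the orbits, while the bodies keep their order. For $N\ge2$ there is therefore no continuous rule giving each body its own light ring.

Third, suppose that the sequence of types reads the same in both directions, and that the chosen circles are symmetric under $z\to-z$. Uniqueness then forces the configuration to be symmetric. Its middle plane can thus carry $N$ light rings with any prescribed distinct radii.

At each of these rings $h_{,\rho z}=0$, so $h_{,\rho\rho}\ne0$ and $\rho\psi_{,\rho}-\frac12$ changes sign. A timelike circular geodesic passes through a point of the plane exactly when $\rho\psi_{,\rho}<\frac12$. The plane then has $\lceil N/2\rceil$ forbidden zones with arbitrarily placed edges, whereas the binaries of Refs. [4, 5] have at most one.

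### 3.3. Superposition of $N$ Chazy-Curzon particles with a single circular geodesic

Translations along the axis and common rescalings of all masses and lengths commute with $\Phi$, and they act transitively on $\mathbb H$. By (B), for each speed and each sequence of types there is exactly one configuration with an $N$-fold orbit, up to these operations. To find it, it suffices to exhibit one for which the derivatives of $h$ of orders $1,\dots,N$ vanish at $(\rho,z)=(1,0)$.

At this point, a derivative of $1/R_a$ of order $k$ is a polynomial in $a$ of degree at most $k$, divided by $(1+a^2)^{k+1/2}$. Over the common denominator $(1+a^2)^{N+1/2}$, its numerator has degree at most $2N-k$. By (8) it is enough that

$$\int\frac{a^{\,i}}{(1+a^2)^{N+1/2}}\;d\big(\mu-\tfrac s2\ell\big)=0,\qquad i=0,\dots,2N-1 .$$

For an even $\mu$ the equations with odd $i$ hold automatically. For $i=2l$ put $x=a/\sqrt{1+a^2}$, so that $dx=(1+a^2)^{-3/2}da$. The integrand becomes $x^{2l}(1-x^2)^{N-1-l}(1+a^2)^{-3/2}$. It is therefore sufficient that $\mu$ be even and that

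$$\int P\big(x(a)\big)\,\frac{d\mu(a)}{(1+a^2)^{3/2}}=\frac s2\int_{-1}^1P(x)\,dx \tag{12}$$

for every polynomial $P$ of degree at most $2N-2$.

For particles, the left side of (12) is $\sum_jm_j(1-x_j^2)^{3/2}P(x_j)$ with $x_j=x(b_j)$. The Gauss-Legendre rule [14] is symmetric and exact up to degree $2N-1$. Its nodes are the zeros of the Legendre polynomial $P_N$, and its weights are $2/[(1-x_j^2)P_N'(x_j)^2]$. Restoring the scale, we obtain:

> **(C), for particles.** $N$ Chazy-Curzon particles have $(\rho_0,0)$ as their only circular geodesic of speed $\nu$ if and only if
>
> $$b_j=\frac{\rho_0\,x_j}{\sqrt{1-x_j^2}},\qquad m_j=\frac{\nu^2}{1+\nu^2}\;\frac{\rho_0}{(1-x_j^2)^{5/2}\,P_N'(x_j)^2}, \tag{13}$$
>
> where $x_1<\dots<x_N$ are the zeros of $P_N$.

The corresponding result for black holes is derived in the Appendix.

### 3.4. Superposition of two or three bodies

For $N=2$ one has $x_j=\pm1/\sqrt3$. Equation (13) gives equal masses $m=\frac s2(3/2)^{3/2}\rho_0$ at separation $b=\sqrt2\,\rho_0$. Hence $b=8m/(3\sqrt3\,s)$, which is the value $b_{\rm g}$ of (4).

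On the middle plane of two equal particles, $\rho\psi_{,\rho}=2m\rho^2(\rho^2+b^2/4)^{-3/2}$ has the maximum $8m/(3\sqrt3\,b)$. Result (A) now describes the whole spacetime.

- For $b<b_{\rm g}$, the two geodesics of Ref. [4] are the only ones of speed $\nu$.
- For $b=b_{\rm g}$, they form one double orbit.
- For $b>b_{\rm g}$, they survive as a mirror pair off the plane.

By uniqueness and reflection, two bodies of the same type can have a double orbit only if their masses are equal. For unequal masses, at any separation, the timelike circular geodesics therefore form exactly two disjoint analytic curves. One starts at infinity and the other at the axial equilibrium point. Along each the speed increases from $0$ to $1$, and they end at two distinct light rings.

For a particle and a black hole, the two orbits of a given speed merge for exactly one pair of values of the mass ratio and of the separation in units of $M$.

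For three particles, the nodes in (13) are $0$ and $\pm\sqrt{3/5}$. Let $m_0$ be the central mass. A triple orbit occurs exactly when both outer masses equal $(25\sqrt{10}/32)\,m_0$ and lie at distance $\sqrt{3/2}\,\rho_0$ from the centre, where $\rho_0=\frac94(1+\nu^{-2})\,m_0$ is the radius of the orbit.

## 4. Conclusions

In the field of $N$ collinear Chazy-Curzon particles and Schwarzschild black holes, every speed up to that of light is attained by exactly $N$ circular geodesics, counted with multiplicity. Once the types of the bodies are given, these orbits parametrize the whole family of solutions. In particular, the light rings can be placed at will, and they determine the spacetime. The critical separations known for symmetric binaries are the case $N=2$ of two explicit families.

The proofs use the fact that $\psi-s\ln\rho$ solves the linear equation (2). They do not cover charged or rotating sources, and we leave open whether (B) has an analogue for collinear Kerr black holes.

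## Appendix A. Superposition of $N$ Schwarzschild black holes with a single circular geodesic

Let $T\subset(-1,1)$ be the image of the rods under $a\mapsto x$. As the rods have density $1/2$, condition (12) reads

$$\int_TP\,dx=s\int_{-1}^1P\,dx . \tag{14}$$

We solve it by the exponential transformation used for Markov's moment problem [12]. Cauchy's formula applied to the cut $[-1,1]$ gives

$$f(\xi)\equiv\Big(\frac{\xi+1}{\xi-1}\Big)^s=1+\frac{\sin\pi s}{\pi}\int_{-1}^1\Big(\frac{1+x}{1-x}\Big)^s\frac{dx}{\xi-x}.$$

The $N$-point Gauss rule for the weight in this integral is exact up to degree $2N-1$ and has positive weights $\omega_j$. Its nodes $y_1<\dots<y_N$ lie in $(-1,1)$ and are the zeros of the Jacobi polynomial $P_N^{(-s,s)}$ [14]. Therefore

$$r(\xi)\equiv1+\sum_{j=1}^N\frac{\omega_j}{\xi-y_j}=f(\xi)+O(\xi^{-2N-1}),\qquad \xi\to\infty. \tag{15}$$

Because the $\omega_j$ are positive, $r$ has $N$ real zeros $x_j$, with $x_1<y_1<x_2<\dots<x_N<y_N$.

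Since $f(\xi)f(-\xi)=1$, the polynomial $[r(\xi)r(-\xi)-1]\prod_j(\xi^2-y_j^2)$ is $O(1/\xi)$ and so vanishes identically. It follows that $x_j=-y_{N+1-j}$. The set $T=\bigcup_j[x_j,y_j]$ thus consists of $N$ disjoint intervals of $(-1,1)$, and it is symmetric.

Taking logarithms in (15) gives

$$\int_T\frac{dx}{\xi-x}=s\int_{-1}^1\frac{dx}{\xi-x}+O(\xi^{-2N-1}).$$

Expansion in powers of $1/\xi$ yields (14) for all degrees up to $2N-1$. With the uniqueness in (B), we obtain:

> **(C), for black holes.** $N$ Schwarzschild black holes have $(\rho_0,0)$ as their only circular geodesic of speed $\nu$ if and only if the upper ends of their rods are the points $\rho_0\,y_j/\sqrt{1-y_j^2}$, where $y_j$ are the zeros of $P_N^{(-s,s)}$, and the lower ends are the mirror images of these points.

For light rings $s=1/2$, and $P_N^{(-1/2,1/2)}(\cos\theta)$ is proportional to $\cos[(N+\frac12)\theta]/\cos(\theta/2)$. The $2N$ rod ends are then

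$$a_k=\rho_0\cot\frac{k\pi}{2N+1},\qquad k=1,\dots,2N . \tag{16}$$

In the Euclidean $(\rho,z)$ plane, the $N$ horizons and the $N+1$ pieces of the axis all subtend the same angle $\pi/(2N+1)$ at the ring.

For $N=1$, equation (16) gives $\rho_0=\sqrt3\,m$, which is the Schwarzschild photon orbit $r=3m$. For $N=2$, the ratio of each mass to the half-gap is

$$\frac{a_1-a_2}{2a_2}=\frac1{2\cos(2\pi/5)}=\frac{1+\sqrt5}2 ,$$

the value found in Ref. [5].
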